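# Robustness of the $H_k$-GenEO method for every positive eigenvalue tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $H_k$-GenEO coarse space for the heterogeneous Helmholtz equation is spanned by weighted local eigenfunctions with eigenvalues below a tolerance $\tau$. The existing theory gives wavenumber-robust GMRES convergence for the two-level additive Schwarz method when $\tau\gtrsim(1+C_{\rm stab})^2k^2$. We observe that this condition forces the coarse space to be the whole finite element space, and we remove it. For every fixed $\tau>0$ we prove a GMRES bound independent of $k$, the mesh size and the stability constant $C_{\rm stab}$. For the original method, with a fixed cover or with minimal overlap, the bound holds on all sufficiently fine meshes. For weights with plateaus it holds under an explicit condition, namely an overlap of logarithmically many wavelengths, and the coarse dimension can then have the optimal order $k^d$. Both results rest on a criterion that asks only for coercivity of the Helmholtz form on the Galerkin complement of the coarse space.

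**Keywords:** Helmholtz problem; domain decomposition; spectral coarse space; GMRES; indefinite problem; rough coefficients.

## 1. Introduction

We consider two-level Schwarz preconditioners for finite element discretisations of
$$-\nabla\cdot(A\nabla u)-k^2nu=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1.1}$$
Here $\Omega\subset\mathbb R^d$ ($d=2,3$) is a Lipschitz polygon or polyhedron, $k$ is large, and the coefficients are only bounded and measurable. The discrete operator has of the order of $k^d$ negative eigenvalues and may be nearly singular. Solves on small subdomains detect neither feature, so much depends on the coarse space.

**Spectral coarse spaces.** GenEO coarse spaces [2] are assembled from eigenfunctions on the subdomains $\Omega_i^c$ of a coarse cover. The $H_k$-GenEO method of Chaumont-Frelet, Dolean, Fry, Graham and Langer [1] discretises
$$-\nabla\cdot(A\nabla p)-k^2np=\lambda\,\xi_i\bigl[-\nabla\cdot(A\nabla(\xi_ip))+k^2n\,\xi_ip\bigr]\quad\text{on }\Omega_i^c,$$
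where $\xi_i$ is a weight, and keeps $\xi_ip$ when $\lambda<\tau$. Let $H_\ell$ be the diameter of the subdomains used for the local solves. The main theorem of [1] gives $k$-robust GMRES convergence on sufficiently fine meshes if
$$H_\ell\lesssim k^{-1}\qquad\text{and}\qquad\tau\gtrsim(1+C_{\rm stab})^2k^2, \tag{1.2}$$
where the second hidden constant also involves an inverse estimate for the mesh. The same powers appear in [4], which improved the factor $k^8$ of [3]. Yet the experiments in [1] succeed with $\tau=0.4$ and $\tau=0.6$.

In fact, the hypothesis of [1] implies that the coarse space $V_0$ equals the fine space $V^h$ (Remark 3.3). To our knowledge, no robustness theorem for this preconditioner has covered a proper coarse space.

**Main results.** Theorem 3.1 replaces the second condition in (1.2) by $\tau>0$. It covers two situations.

* **The method of [1], unchanged.** For any fixed polyhedral cover, or for minimal overlap, every $\tau>0$ gives robust convergence when $h<h_\star$. No inverse estimate is needed. For $\tau<1$ and quasiuniform meshes, $\dim V_0/\dim V^h\to0$ as $h\to0$. As in [1], the threshold $h_\star$ comes from compactness and is not explicit.
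* **Weights with plateaus.** Suppose that every ball of radius $\delta_c$ lies in a region where some weight is constant. Then every $\tau>0$ works on any mesh with $kh\lesssim1$, provided that $k\delta_c\gtrsim\log(2k/\beta)$, where $\beta$ is the discrete inf-sup constant. One can then have $\dim V_0\lesssim k^d$, uniformly in $h$.

Both follow from one criterion (Theorem 4.1). Let $b$ be the Helmholtz form and $W$ the $b$-orthogonal complement of $V_0$. If $b$ is coercive on $W$ and $H_\ell\lesssim k^{-1}$, then GMRES converges at an explicit rate. Conversely, the preconditioned operator can have its spectrum in the right half-plane only if $b$ is positive on $W$, and this requires $\dim V_0\gtrsim k^d$ (Proposition 4.2). A deflated variant needs no condition on $H_\ell$ and can be solved by conjugate gradients (Theorem 4.3).

**Other relevant work.** The additive analyses [1, 3, 4, 6] descend from Cai and Widlund [5]. They require the coarse Galerkin error to be small in $L^2$. Our criterion does not, and this is what allows a small tolerance. Wavenumber-explicit results for hybrid preconditioners are available for Helmholtz-harmonic spectral spaces [7, 8], other multiscale spaces [9, 10] and piecewise polynomials [11, 12]. Those papers treat problems with impedance conditions or absorbing layers, and their approximation requirements tighten as $k$ grows. Coarse spaces of dimension $O(k^d)$ are obtained in [6] for smooth coefficients, using polynomial degree of order $\log k$.

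Several of our tools have earlier sources.

* Bramble, Leyk and Pasciak [13] used a coarse space to reduce a symmetric indefinite problem to a positive definite one. The inertia argument in Proposition 4.2 is that of Wathen [14].
* Lifting a Schwarz operator to a product space is standard [15]. The resulting saddle-point form is of the type studied in [16], and we treat it with a cross term of the kind used in hypocoercivity [17].
* The compactness proof in §3.1 is in the spirit of Schatz and Wang [18]. Its limiting space resembles component mode synthesis [19].
* In §3.2 we use Combes–Thomas weights [20] and a localised spectral filter, an idea that also underlies Lin's spectrum slicing [21].

**Plan of the paper.** Section 2 describes the setting and proves an abstract saddle-point lemma. Section 3 states the main result and establishes coercivity on $W$. Section 4 proves the GMRES bound. Section 5 gives examples and estimates the coarse dimension.

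## 2. Background and abstract theoretical results

### 2.1 Problem formulation and finite element discretisation

We normalise so that $\Omega\subseteq(0,1)^d$, the symmetric matrix $A$ has eigenvalues in $[1,a_{\max}]$, and $0<n_{\min}\le n\le1$. We take $k\ge1$ and put
$$\chi:=a_{\max}/n_{\min},\qquad L_k:=\sqrt\chi/k.$$
Let $\|\cdot\|$ be the $L^2$ norm, and write $(u,v)_n=\int_\Omega nuv$ and $a(u,v)=\int_\Omega A\nabla u\cdot\nabla v$. Define
$$b(u,v):=a(u,v)-k^2(u,v)_n,\qquad (u,v)_{1,k}:=a(u,v)+k^2(u,v)_n .$$
Then $|b(u,v)|\le\|u\|_{1,k}\|v\|_{1,k}$. A set in a subscript restricts the integrals to that set. Distances to subspaces are measured in $\|\cdot\|_{1,k}$.

**Assumption 2.1.** For every $f\in L^2(\Omega)$, problem (1.1) has a unique weak solution, and $\|u\|_{1,k}\le C_{\rm stab}\|f\|$. The space $V^h\subset H^1_0(\Omega)$ consists of Lagrange elements of fixed degree $r$ on a shape-regular simplicial mesh of maximal diameter $h\le1/k$.

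We write $x_l$ for the free nodes (those not on $\partial\Omega$), $\phi_l$ for their basis functions, and $I_h$ for nodal interpolation. Choose a $(\cdot,\cdot)_{1,k}$-orthonormal basis $(\varphi_j)$ of $V^h$ with
$$b(\varphi_j,v)=\sigma_j(\varphi_j,v)_{1,k}\quad\text{for all }v\in V^h.$$
Then $\sigma_j\in(-1,1)$, and $\beta:=\min_j|\sigma_j|$ is the discrete inf-sup constant.

**Lemma 2.2.** For sufficiently small $h$, we have $\beta\ge1/(4+4kC_{\rm stab})$.

*Proof.* The continuous counterparts of the $\sigma_j$ are $\sigma=(\lambda-k^2)/(\lambda+k^2)$, where $(\lambda,\varphi)$ is a Dirichlet eigenpair of $-n^{-1}\nabla\cdot A\nabla$. Taking $f=n\varphi$ gives $\sqrt{\lambda+k^2}\le C_{\rm stab}|\lambda-k^2|$. Hence $|\sigma|\ge1/(2kC_{\rm stab})$ if $\lambda\le3k^2$, and $\sigma>1/2$ otherwise. By the min–max principle, each discrete eigenvalue lies above its continuous counterpart and converges to it. Only finitely many of the latter are negative, so the claim follows. ∎

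**Lemma 2.3 (Multiplication by a Lipschitz function).** There is $C_I\ge1$, depending only on $d$, $r$ and the shape regularity, with the following property. For every element $K$, point $x_K\in K$, function $v\in V^h$ and Lipschitz function $\eta$,
$$\|I_h(\eta v)-\eta(x_K)v\|_{1,k,K}\le C_I\sqrt\chi\,\operatorname{Lip}_K(\eta)\,\|v\|_{n,K}.$$

*Proof.* The nodal values of $e=I_h(\eta v)-\eta(x_K)v$ on $K$ are at most $h_K\operatorname{Lip}_K(\eta)$ times those of $v$ in modulus. Scaling gives $\|\nabla e\|_K+h_K^{-1}\|e\|_K\le C\operatorname{Lip}_K(\eta)\|v\|_K$. Now use $kh_K\le1\le a_{\max}$ and $n_{\min}\le n\le1$. ∎

### 2.2 Abstract theory for saddle-point operators

**Lemma 2.4.** Let $\mathbb X,\mathbb Y$ be finite-dimensional real Hilbert spaces and let $0<c_0\le1\le M$. Suppose that $\mathbb A$ is self-adjoint on $\mathbb X$ with spectrum in $[2/3,M]$, and that $\mathbb C:\mathbb Y\to\mathbb X$ satisfies $c_0|y|^2\le|\mathbb Cy|^2\le M^2|y|^2$. Put
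$$\mathbb T(x,y):=(\mathbb Ax+\mathbb Cy,\,-\mathbb C^*x),\qquad\alpha:=1/(24M^2).$$
Then, for all $m\ge0$,
$$\|(I-\alpha\mathbb T)^m\|^2\le2\Bigl(1-\frac{c_0}{288M^4}\Bigr)^m.$$

*Proof.* Let $\varepsilon=2/(9M^2)$. For $z=(x,y)$ and $z'=(x',y')$ define
$$\langle z,z'\rangle_\varepsilon:=\langle z,z'\rangle+\varepsilon\langle x,\mathbb Cy'\rangle+\varepsilon\langle\mathbb Cy,x'\rangle .$$
Since $\varepsilon M\le1/3$, we have $\frac23|z|^2\le|z|_\varepsilon^2\le\frac43|z|^2$. By Young's inequality,
$$\langle\mathbb Tz,z\rangle_\varepsilon=\langle\mathbb Ax,x\rangle+\varepsilon\bigl(\langle\mathbb Ax,\mathbb Cy\rangle+|\mathbb Cy|^2-|\mathbb C^*x|^2\bigr)\ge\frac\varepsilon2\bigl(3M^2|x|^2+|\mathbb Cy|^2\bigr).$$
The right-hand side is at least $\frac38\varepsilon c_0|z|_\varepsilon^2$. Since $|\mathbb Tz|^2\le3M^2|x|^2+2|\mathbb Cy|^2$, it is also at least $\frac3{16}\varepsilon|\mathbb Tz|_\varepsilon^2=\alpha|\mathbb Tz|_\varepsilon^2$. Therefore
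$$|z-\alpha\mathbb Tz|_\varepsilon^2\le|z|_\varepsilon^2-\alpha\langle\mathbb Tz,z\rangle_\varepsilon\le\Bigl(1-\frac{c_0}{288M^4}\Bigr)|z|_\varepsilon^2 .$$
Iterating and returning to the original norm proves the claim. ∎

### 2.3 Domain decomposition

A subdomain $\Omega'$ is the interior of a union of elements. We write $\operatorname{dof}(\Omega')$ for the indices of the free nodes in $\Omega'$. We use a local cover $\{\Omega_j^\ell\}_{j=1}^Q$ and an unrelated coarse cover $\{\Omega_i^c\}_{i=1}^N$. Each element lies in at most $\Lambda_\ell$ local and $\Lambda_c$ coarse subdomains.

Let $H_\ell=\max_j\operatorname{diam}\Omega_j^\ell$ and $V_j^\ell=\operatorname{span}\{\phi_l:l\in\operatorname{dof}(\Omega_j^\ell)\}$. For $v_j\in V_j^\ell$,
$$\Bigl\|\sum_jv_j\Bigr\|_\bullet^2\le\Lambda_\ell\sum_j\|v_j\|_\bullet^2,\qquad\text{where }\|\cdot\|_\bullet\text{ is }\|\cdot\|_n\text{ or }\|\cdot\|_{1,k}. \tag{2.1}$$
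The local overlap $\delta_\ell$ is measured by a continuous partition of unity $0\le\Phi_j\le1$, with $\Phi_j=0$ on $\Omega\setminus\Omega_j^\ell$ and $\operatorname{Lip}_K(\Phi_j)\le1/\delta_\ell$ on every element.

Given a coarse space $V_0\subseteq V^h$, define $T_ju\in V_j^\ell$ and $T_0u\in V_0$ by
$$b(T_ju,v)=b(u,v)\quad(v\in V_j^\ell),\qquad b(T_0u,v)=b(u,v)\quad(v\in V_0).$$
The operator preconditioned by two-level additive Schwarz is
$$T:=T_0+\sum_{j=1}^QT_j .$$
As in [1], GMRES uses the inner product $(\cdot,\cdot)_{1,k}$. Its residual $r^{(m)}$ therefore minimises $\|\mathsf p(T)r^{(0)}\|_{1,k}$ over polynomials $\mathsf p$ of degree at most $m$ with $\mathsf p(0)=1$. The central object of our analysis is
$$W:=\{w\in V^h:\ b(w,z)=0\text{ for all }z\in V_0\}.$$

**Lemma 2.5 (Stable decomposition).** Let $0<t\le1$ and let $w\in V^h$ satisfy $b(w,w)\ge t\|w\|_{1,k}^2$. Then $w=\sum_jw_j$, with $w_j\in V_j^\ell$ and
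$$\sum_j\|w_j\|_{1,k}^2\le C_{\rm sd}\,b(w,w),\qquad C_{\rm sd}:=\frac1t\Bigl(2+\frac{(1-t)\Lambda_\ell C_I^2\chi}{(k\delta_\ell)^2}\Bigr). \tag{2.2}$$

*Proof.* Take $w_j=I_h(\Phi_jw)$. Lemma 2.3 and $\sum_j\Phi_j^2\le1$ give
$$\sum_j\|w_j\|_{1,k}^2\le2\|w\|_{1,k}^2+2\Lambda_\ell C_I^2\chi\,\delta_\ell^{-2}\|w\|_n^2 .$$
Moreover, $2k^2\|w\|_n^2=\|w\|_{1,k}^2-b(w,w)\le(1-t)\|w\|_{1,k}^2$. ∎

### 2.4 The $H_k$-GenEO coarse space

Let $\widetilde V_i=\{v|_{\Omega_i^c}:v\in V^h\}$ and $V_i=\operatorname{span}\{\phi_l:l\in\operatorname{dof}(\Omega_i^c)\}$. Given weights $\xi_l^i\in(0,1]$, define $\Xi_i:\widetilde V_i\to V_i$ by
$$\Xi_iv:=\sum_{l\in\operatorname{dof}(\Omega_i^c)}\xi_l^i\,v(x_l)\,\phi_l .$$
The choice in [1] is the *multiplicity weights* $\xi_l^i=1/\#\{j:l\in\operatorname{dof}(\Omega_j^c)\}$. They satisfy $\sum_i\Xi_i(v|_{\Omega_i^c})=v$. With $b_i:=b_{\Omega_i^c}$ and $c_i(u,v):=(\Xi_iu,\Xi_iv)_{1,k}$, the local eigenproblem is
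$$b_i(p,v)=\lambda\,c_i(p,v)\qquad\text{for all }v\in\widetilde V_i. \tag{2.3}$$

**Assumption 2.6.** For all $i$ and all $v\in\ker\Xi_i$, we have $\|v\|_{\Omega_i^c}\le C_Fh\|\nabla v\|_{\Omega_i^c}$, where $C_F$ is independent of $h$ and $C_Fkh<1$.

This inequality is also used in [1, Lemma 3.4]. For a fixed Lipschitz subdomain it is Friedrichs' inequality in a boundary strip, since $v$ vanishes at distance greater than $h$ from the boundary. For a subdomain grown by layers of elements it holds elementwise, since $v$ vanishes at a vertex of each element.

Call an element of $\Omega_i^c$ *flat at level $\omega$* if all its free nodes belong to $\operatorname{dof}(\Omega_i^c)$ and have weight $\xi_l^i=\omega$. Let $Z_i(\omega)\subseteq V_i$ consist of the functions in $V^h$ that vanish on all other elements.

**Lemma 2.7.** Problem (2.3) has real eigenpairs $(\lambda_m^i,p_m^i)$ for which the functions $\psi_m^i:=\Xi_ip_m^i$ form a $(\cdot,\cdot)_{1,k}$-orthonormal basis of $V_i$. For $z\in Z_i(\omega)$,
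$$b(z,p_m^i)=\omega^2\lambda_m^i(z,p_m^i)_{1,k},\qquad b(z,\psi_m^i)=\omega^2\lambda_m^i(z,\psi_m^i)_{1,k}. \tag{2.4}$$

*Proof.* The first statement is contained in [1, Theorem 2.9], and we recall the argument. By Assumption 2.6, $b_i$ is positive definite on $\ker\Xi_i$. Hence $\widetilde V_i$ is the direct sum of $\ker\Xi_i$ and its $b_i$-orthogonal complement. On that complement, $\Xi_i$ is a bijection onto $V_i$ and $c_i$ is an inner product, so we can diagonalise $b_i$ there. For test functions in $\ker\Xi_i$, both sides of (2.3) vanish.

For (2.4), test (2.3) with $z$. Use $\Xi_iz=\omega z$ and the fact that $\psi_m^i=\omega p_m^i$ on the support of $z$. ∎

**Definition 2.8.** For $\tau>0$, the $H_k$-GenEO coarse space is $V_0:=\operatorname{span}\{\psi_m^i:\lambda_m^i<\tau,\ 1\le i\le N\}$.

The generators may be linearly dependent, but $T$ depends only on their span. Enlarging $V_0$ shrinks $W$, so our convergence results also hold when further eigenfunctions are kept. We consider three configurations, each with an associated number $\omega$.

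* **(F) Fixed cover.** The $\Omega_i^c$ are Lipschitz polygons or polyhedra, independent of $h$ and resolved by every mesh. The weights are the multiplicity weights, and $\omega:=1/\Lambda_c$.
* **(M) Minimal overlap.** The $\Omega_i^c$ are obtained by adding one layer of elements, or any fixed number of layers, to a fixed partition into Lipschitz polygons or polyhedra $\Omega_i'$ resolved by every mesh. The weights are the multiplicity weights, and $\omega:=1$.
* **(P) Plateaus.** There are $\omega,\delta_c>0$ such that, for each $x\in\Omega$, some index $i$ has this property: every element meeting the open ball $B(x,\delta_c)$ belongs to $\Omega_i^c$ and is flat at level $\omega$.

## 3. Statement of the main result and technical tools

**Theorem 3.1 (GMRES convergence for every positive tolerance).** Let Assumptions 2.1 and 2.6 hold and let $\tau>0$. Put $t_*:=\min\{1,\omega^2\tau\}$, choose $t\in(0,t_*)$, and put $g:=t_*-t$. Suppose that one of the following holds.

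(a) The configuration is (F) or (M), and $h<h_\star$, where $h_\star>0$ is given by Theorem 3.5.

(b) The configuration is (P), $\beta>0$, and
$$\delta_c\ge C_0\,\frac{L_k}{g}\log\frac{2k}{g\beta}, \tag{3.1}$$
where $C_0$ depends only on $d$, $r$ and the shape regularity.

Then
$$b(w,w)\ge t\|w\|_{1,k}^2\qquad\text{for all }w\in W. \tag{3.2}$$
If, in addition,
$$kH_\ell\le\frac{\pi}{2\sqrt{\Lambda_\ell}}, \tag{3.3}$$
then $T$ is well defined and, for all $m\ge0$,
$$\|r^{(m+1)}\|_{1,k}\le\frac{4\Lambda_\ell}{t}\,(1-\gamma^2)^{m/2}\,\|r^{(0)}\|_{1,k},\qquad\gamma:=\frac{t}{160\,\Lambda_\ell^2\sqrt{C_{\rm sd}}}. \tag{3.4}$$

**Corollary 3.2.** Fix $\tau$, $\omega$, $\Lambda_\ell$ and $\chi$, and let $\delta_\ell\gtrsim k^{-1}$ and (3.3) hold. In configuration (P), assume also that $k\delta_c\ge C\log(2k(1+kC_{\rm stab}))$ with $C$ sufficiently large. Then, on all sufficiently fine meshes, the number of GMRES iterations needed for a given residual reduction is bounded independently of $k$, $h$, $C_{\rm stab}$ and the number and size of the coarse subdomains.

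*Proof.* Take $t=t_*/2$ in Theorem 3.1 and use Lemma 2.2. ∎

The contrast enters (3.4) only through $(1-t)\chi$. It therefore disappears from the rate if $\tau$ is large enough to allow $t\ge\max\{1/2,\,1-1/\chi\}$.

**Remark 3.3 (Comparison with [1]).** Lemma 3.10 of [1] states that $\operatorname{dist}(v,V_0)\le\eta\|v\|_{1,k}$ for *every* $v\in V^h$. In the notation of that paper, $\eta=C_2\Lambda_c(a_{\max}n_{\min}^{-1}C_*/\tau)^{1/2}$. The hypothesis (3.3) of [1, Theorem 3.1] implies
$$4\eta k(1+C_{\rm stab})<1\qquad\text{and}\qquad6\Lambda_\ell kH_\ell<1.$$
For $k\ge1$ we thus have $\eta<1$, and taking $v$ orthogonal to $V_0$ shows that $V_0=V^h$. The same argument applies to [4].

Consequently, in every case covered by [1] we have $W=\{0\}$ and our condition (3.3) holds. Theorem 4.1 below then applies with $t=1$. The prefactor in (3.4), which is absent in [1], adds only a bounded number of iterations.

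### 3.1 Properties of the coarse space: fixed covers and minimal overlap

In this subsection, constants may depend on anything except $h$. In case (F), put $\Omega_i':=\Omega_i^c$. Let $\Gamma=\bigcup_i\partial\Omega_i'$, and call the components of $\Omega\setminus\Gamma$ *cells*. On any compact subset of a cell $D\subseteq\Omega_i'$, the weights $\xi_l^i$ equal
$$\omega_D:=1/\#\{j:D\subseteq\Omega_j'\}\ge\omega$$
once $h$ is small.

For $v\in\widetilde V_i$, let $\widehat v\in V_i$ agree with $v$ at the nodes in $\operatorname{dof}(\Omega_i^c)$. Put $v^\partial:=v-\widehat v\in\ker\Xi_i$. This function is supported within distance $Ch$ of $\Gamma$.

**Lemma 3.4 (Limits vanish on the skeleton).** Let $h\to0$ along a sequence, and let $v_h\in\widetilde V_i$ be such that $b_i(v_h,v_h)$ and $c_i(v_h,v_h)$ are bounded above. Then $\widehat v_h$ and $v_h^\partial$ are bounded in $H^1(\Omega_i^c)$. Every weak limit $v$ of $\widehat v_h$ in $H_0^1(\Omega)$ vanishes outside $\Omega_i'$, and $v|_D\in H_0^1(D)$ for every cell $D$.

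*Proof.* The weights lie in $[1/N,1]$, so $\|\widehat v_h\|_K\le C\|\Xi_iv_h\|_K$ on each element $K$. If $K$ has a node outside $\operatorname{dof}(\Omega_i^c)$, both functions vanish at that node, and scaling also gives $\|\nabla\widehat v_h\|_K\le C\|\nabla\Xi_iv_h\|_K$. On all other elements, $v_h^\partial=0$. With norms over $\Omega_i^c$, Assumption 2.6 therefore yields
$$\|\nabla v_h^\partial\|\le\|\nabla v_h\|+C,\qquad\|v_h\|\le C+Ch\|\nabla v_h\|.$$
Since $\|\nabla v_h\|^2\le b_i(v_h,v_h)+k^2\|v_h\|^2$, the bounds follow for small $h$. Clearly $v$ vanishes outside $\Omega_i'$, which settles case (M).

In case (F), we show that $v$ has zero trace on $\Gamma$. Apart from finitely many faces of dimension $d-2$, each point of $\Gamma\cap\Omega$ is the centre of a ball $B\subset\Omega$ with two properties. First, $F=\Gamma\cap B$ is flat. Second, each set $\Omega_j'\cap B$ is empty, is $B$, or is one of the two open half-balls. At least one of these sets is a half-ball, which we call $B^+$.

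If $B\not\subseteq\Omega_i'$, then $\widehat v_h=0$ on $F$. Otherwise, note that nodes in $B^+$ have larger multiplicity than nodes on $F$. An element $K$ on the side of $B^+$, contained in $B$ and with a facet on $F$, therefore carries two different weights. So $v_h$ and $\Xi_iv_h$ can both be constant on $K$ only if they vanish there. There are finitely many possible weight patterns, and scaling gives
$$\|v_h\|_{L^2(K\cap F)}^2\le Ch\bigl(\|\nabla v_h\|_K^2+\|\nabla\Xi_iv_h\|_K^2\bigr).$$
On such elements $v_h=\widehat v_h$. Summing over them shows that the trace of $\widehat v_h$ tends to zero locally on $F$.

Hence $v$ has zero trace on every face of $\Gamma$. Since faces of dimension $d-2$ have zero $H^1$-capacity, $v|_D\in H_0^1(D)$. ∎

**Theorem 3.5.** In configurations (F) and (M), for every $t<t_*$ there is $h_\star>0$ such that (3.2) holds for $h<h_\star$. The threshold depends on $t$, $\tau$, the continuous problem, the coarse cover, $r$ and the shape regularity.

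*Proof.* Let $h\to0$ along a sequence, and let $w_h\in W$ satisfy $\|w_h\|_{1,k}=1$. It suffices to show that $\lim b(w_h,w_h)\ge t_*$ along a subsequence. We pass to subsequences freely, and assume that $w_h\rightharpoonup w$ in $H_0^1(\Omega)$. Below, $\sum'$ denotes a sum over the indices $m$ with $\lambda_m^i\ge\tau$.

*Step 1 (Representation of $w_h$).* Define
$$y_{i,h}:={\sum}'\eta_m^i\,p_m^i,\qquad\eta_m^i:=b(w_h,\psi_m^i)/\lambda_m^i .$$
Bessel's inequality gives $\sum_mb(w_h,\psi_m^i)^2\le1$. Hence
$$b_i(y_{i,h},y_{i,h})\le\tau^{-1},\qquad c_i(y_{i,h},y_{i,h})\le\tau^{-2}.$$
Every $u_h\in V^h$ can be written as $u_h=\sum_i\Xi_iu_h=\sum_i\sum_mc_i(u_h,p_m^i)\psi_m^i$. Using $w_h\in W$ and then (2.3), we obtain
$$b(w_h,u_h)=\sum_i{\sum}'c_i(u_h,p_m^i)\,b(w_h,\psi_m^i)=\sum_ib_i(y_{i,h},u_h). \tag{3.5}$$

*Step 2 (The limit).* By Lemma 3.4, $\widehat y_{i,h}\rightharpoonup y_i$, where $y_i|_D\in H_0^1(D)$ on each cell. Given $u\in H_0^1(\Omega)$, choose $u_h\to u$ strongly. The functions $y_{i,h}^\partial$ are bounded in $H^1(\Omega_i^c)$ and supported on sets whose measure tends to zero, so $b_i(y_{i,h}^\partial,u_h)\to0$. Thus (3.5) gives $b(w-\sum_iy_i,u)=0$ for all $u$. By Assumption 2.1, $w=\sum_iy_i$.

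*Step 3 (The limit contains no low cell modes).* Let $D\subseteq\Omega_i'$ be a cell. Suppose that $\phi\in H_0^1(D)$ and $\sigma<t_*$ satisfy
$$b(\phi,v)=\sigma(\phi,v)_{1,k}\qquad\text{for all }v\in H_0^1(D).$$
By density of $C_c^\infty(D)$, we can choose $z_h\in Z_i(\omega_D)$ with $z_h\to\phi$ in $H^1$. Put
$$v_h:={\sum}'\frac{\eta_m^i}{\omega_D^2\lambda_m^i-\sigma}\,p_m^i .$$
The denominators are at least $t_*-\sigma>0$. So Lemma 3.4 applies, and $\widehat v_h\rightharpoonup v$ with $v|_D\in H_0^1(D)$. By (2.4),
$$(z_h,\widehat y_{i,h})_{1,k}=b(z_h,\widehat v_h)-\sigma(z_h,\widehat v_h)_{1,k}.$$
In the limit, $(\phi,y_i)_{1,k}=b(\phi,v)-\sigma(\phi,v)_{1,k}=0$.

*Step 4 (Conclusion).* On each cell $D$, the function $w$ lies in $H_0^1(D)$ and is orthogonal to all eigenfunctions with $\sigma<t_*$. Expanding in the eigenfunctions gives $b(w,w)\ge t_*\|w\|_{1,k}^2$. Equivalently,
$$2k^2\|w\|_n^2\le(1-t_*)\|w\|_{1,k}^2\le1-t_* .$$
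By Rellich's theorem, $b(w_h,w_h)=1-2k^2\|w_h\|_n^2\to1-2k^2\|w\|_n^2\ge t_*$. ∎

### 3.2 Properties of the coarse space: weights with plateaus

We now assume (P) and write $Z_i=Z_i(\omega)$. In this subsection, $C$ depends only on $d$, $r$ and the shape regularity. Define $\mathcal M:L^2(\Omega)\to V^h$ by
$$(\mathcal Mf,v)_{1,k}=k^2(f,v)_n\qquad\text{for all }v\in V^h,$$
and put $\mathcal A:=I-\mathcal M$ on $V^h$. Then $\|\mathcal Mf\|_{1,k}\le k\|f\|_n$ and $\mathcal A\varphi_j=\frac12(1+\sigma_j)\varphi_j$. Set
$$t_1:=t_*-\frac g2,\qquad\nu_0:=\frac{1+t_1}2,\qquad\nu_1:=\frac{1+t_*}2,\qquad U:=\operatorname{span}\{\varphi_j:\sigma_j\le t_1\}.$$
We shall show that $V_0$ approximates $U$ with an error exponentially small in $\delta_c/L_k$.

**Lemma 3.6 (Local approximation).** For all $v\in V^h$, all $i$ and all integers $s\ge0$,
$$\operatorname{dist}(v,V_0)\le\nu_1^{-s}\|\mathcal A^sv\|_{1,k}+4\sum_{j=0}^s2^j\operatorname{dist}(\mathcal A^jv,Z_i).$$

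*Proof.* Let $\Pi_i$ be the $(\cdot,\cdot)_{1,k}$-orthogonal projection onto $\operatorname{span}\{\psi_m^i:\lambda_m^i\ge\tau\}$. Since $Z_i\subseteq V_i$ and the remaining $\psi_m^i$ lie in $V_0$,
$$\operatorname{dist}(v,V_0)\le\operatorname{dist}(v,Z_i)+\|\Pi_iv\|_{1,k}.$$
For $z\in Z_i$, (2.4) gives $(\mathcal Az,\psi_m^i)_{1,k}=\frac12(1+\omega^2\lambda_m^i)(z,\psi_m^i)_{1,k}$. Hence $\|\Pi_iz\|_{1,k}\le\nu_1^{-1}\|\Pi_i\mathcal Az\|_{1,k}$. Take $z$ closest to $v$, and use $\|\mathcal A\|\le1$ and $\nu_1\ge1/2$, to obtain
$$\|\Pi_iv\|_{1,k}\le\nu_1^{-1}\|\Pi_i\mathcal Av\|_{1,k}+3\operatorname{dist}(v,Z_i).$$
Apply this inequality $s$ times. ∎

**Lemma 3.7 (Exponential decay).** Let $D\subseteq\Omega$ be nonempty with diameter at most $2L_k$, and put $y:=\delta_c/(8C_IL_k)$. There is an index $i$ such that, for all $f\in L^2(\Omega)$ vanishing outside $D$ and all integers $j,q\ge0$,
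$$\operatorname{dist}(\mathcal A^j\mathcal M^{q+1}f,Z_i)\le C\,3^j2^qe^{-y}\,k\|f\|_n .$$

*Proof.* Let $\kappa=1/(8C_I)$ and $\rho(x)=\inf_{x'\in D}|x-x'|/L_k$. On each element $K$, put $\rho_K=\min_K\rho$ and $\eta_K=e^{2\kappa\rho_K}$. Define the weighted norm
$$\|v\|_\rho^2:=\sum_K\eta_K\|v\|_{1,k,K}^2 .$$

Let $f$ be any function in $L^2(\Omega)$, and put $u=\mathcal Mf$ and $z=I_h(e^{2\kappa\rho}u)$. Since $h\le L_k$, the Lipschitz constant of $e^{2\kappa\rho}$ on $K$ is at most $2\kappa e^{2\kappa}\eta_K/L_k$. Lemma 2.3 then gives $\|z-\eta_Ku\|_{1,k,K}\le\frac13\eta_K\|u\|_{1,k,K}$. Therefore
$$\tfrac23\|u\|_\rho^2\le(u,z)_{1,k}=k^2(f,z)_n\le\tfrac43\Bigl(\sum_K\eta_Kk^2\|f\|_{n,K}^2\Bigr)^{1/2}\|u\|_\rho .$$
It follows that $\|\mathcal Mv\|_\rho\le2\|v\|_\rho$ and $\|\mathcal Av\|_\rho\le3\|v\|_\rho$ for $v\in V^h$. If $f$ vanishes outside $D$, it also follows that $\|\mathcal Mf\|_\rho\le2k\|f\|_n$. For such $f$,
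$$\|\mathcal A^j\mathcal M^{q+1}f\|_\rho\le3^j2^{q+1}k\|f\|_n . \tag{3.6}$$

Now pick $x\in D$ and the corresponding index $i$ from (P). Put $R=\delta_c/L_k-3$ and $\zeta=\min\{1,\max\{0,R+1-\rho\}\}$. Every element with $\rho_K<R+1$ meets $B(x,\delta_c)$, so $I_h(\zeta v)\in Z_i$ for all $v\in V^h$.

The difference $v-I_h(\zeta v)$ vanishes on elements with $\rho_K\le R-1$. On the others, Lemma 2.3 bounds its norm by $(1+C_I)\|v\|_{1,k,K}$. Hence
$$\operatorname{dist}(v,Z_i)\le(1+C_I)e^{-\kappa(R-1)}\|v\|_\rho\le Ce^{-y}\|v\|_\rho .$$
Combine this with (3.6). ∎

**Theorem 3.8 (Global approximation).** For all $u\in U$,
$$\operatorname{dist}(u,V_0)\le\epsilon\|u\|_{1,k},\qquad\epsilon:=Cg^{-1/2}k^{d/2}\exp\Bigl(-\frac{g\,\delta_c}{160\,C_IL_k}\Bigr).$$
Consequently, (3.1) implies (3.2) when $C_0$ is sufficiently large.

*Proof. Step 1 (Splitting).* With $y$ as in Lemma 3.7, set
$$\theta=\frac{\nu_0}{1-\nu_0}\ge1,\qquad q=\Bigl\lfloor\frac{y}{5\theta}\Bigr\rfloor,\qquad s_*=q\theta,\qquad s=\lceil s_*\rceil .$$
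On $U$, the eigenvalues of $\mathcal M$ are at least $1-\nu_0$. So $u=\mathcal M^{q+1}\tilde u$ for some $\tilde u\in U$ with
$$k\|\tilde u\|_n=(\mathcal M\tilde u,\tilde u)_{1,k}^{1/2}\le(1-\nu_0)^{-q-1/2}\|u\|_{1,k}.$$
A grid of spacing $1/k$ cuts $\Omega$ into at most $(2k)^d$ disjoint sets $D$, each of diameter at most $2L_k$. Put $f_D=\mathbf 1_D\tilde u$ and $v_D=\mathcal M^{q+1}f_D$. Then $u=\sum_Dv_D$, and
$$\sum_Dk\|f_D\|_n\le(2k)^{d/2}(1-\nu_0)^{-q-1/2}\|u\|_{1,k}. \tag{3.7}$$

*Step 2 (Approximating each piece).* The function $\nu^{s_*}(1-\nu)^q$ attains its maximum over $[0,1]$ at $\nu_0$. The spectral theorem therefore gives
$$\|\mathcal A^sv_D\|_{1,k}\le\nu_0^{s_*}(1-\nu_0)^q\,k\|f_D\|_n .$$
By Lemmas 3.6 and 3.7, together with $q\le s_*$ and $s\le s_*+1$,
$$\operatorname{dist}(v_D,V_0)\le C\Bigl[(\nu_0/\nu_1)^{s_*}(1-\nu_0)^q+12^{s_*}e^{-y}\Bigr]k\|f_D\|_n .$$
We sum over $D$ using (3.7). Since $(1-\nu_0)^{-q}=(1+\theta)^q\le e^{s_*}$, $12e\le e^4$ and $1-\nu_0\ge g/4$, we get
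$$\operatorname{dist}(u,V_0)\le Cg^{-1/2}k^{d/2}\Bigl[(\nu_0/\nu_1)^{s_*}+e^{4s_*-y}\Bigr]\|u\|_{1,k}.$$
Now $y/5-\theta<s_*\le y/5$. Also $\log(\nu_1/\nu_0)\ge\nu_1-\nu_0=g/4$ and $\theta g/4\le1$. The bracket is thus at most $(e+1)e^{-gy/20}$, which proves the first claim.

*Step 3 (Coercivity).* Let $w\in W$ and let $w_U$ be its $(\cdot,\cdot)_{1,k}$-orthogonal projection onto $U$. Define
$$u=\sum_{\sigma_j\le t_1}\sigma_j^{-1}(w,\varphi_j)_{1,k}\,\varphi_j .$$
For every $z\in V_0$ we have $\|w_U\|_{1,k}^2=b(w,u)=b(w,u-z)$. Since $\|u\|_{1,k}\le\beta^{-1}\|w_U\|_{1,k}$, this gives $\|w_U\|_{1,k}\le(\epsilon/\beta)\|w\|_{1,k}$. Hence
$$b(w,w)\ge t_1\|w-w_U\|_{1,k}^2-\|w_U\|_{1,k}^2\ge\bigl(t_1-2\epsilon^2/\beta^2\bigr)\|w\|_{1,k}^2 .$$
For large $C_0$, condition (3.1) ensures that $\epsilon\le\beta\sqrt g/2$. Then $t_1-2\epsilon^2/\beta^2\ge t$. ∎

### 3.3 Existence and stability of $T_j$ and $T_0$

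**Lemma 3.9.** If (3.3) holds, then every $v\in V_j^\ell$ satisfies
$$k^2\|v\|_n^2\le\frac1{3\Lambda_\ell}\,b(v,v),\qquad\|v\|_{1,k}^2\le\frac53\,b(v,v).$$
In particular, $T_j$ is well defined.

*Proof.* Friedrichs' inequality $\|v\|\le(H_\ell/\pi)\|\nabla v\|$ gives $k^2\|v\|_n^2\le a(v,v)/(4\Lambda_\ell)$. So $b(v,v)\ge\frac34a(v,v)$, and both bounds follow. ∎

**Lemma 3.10.** If (3.2) holds, then $b$ is nondegenerate on $V^h$ and on $V_0$. Moreover, $P_W:=I-T_0$ is the $b$-orthogonal projection onto $W$, and
$$b(P_Wu,P_Wu)\le t^{-1}\|u\|_{1,k}^2 .$$

*Proof.* A null vector of $b$ on $V^h$ or on $V_0$ is an element $w\in W$ with $b(w,w)=0$, and so it vanishes. Thus $T_0$ exists and $V^h=V_0\oplus W$. For $w=P_Wu$,
$$b(w,w)=b(u,w)\le\|u\|_{1,k}\,t^{-1/2}\,b(w,w)^{1/2}.\qquad∎$$

## 4. Proof of the main result

**Theorem 4.1 (Convergence criterion).** Let $V_0$ be any subspace of $V^h$ for which (3.2) holds with some $t\in(0,1]$. If (3.3) holds, then $T$ is well defined and GMRES satisfies (3.4).

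*Proof.* The operator $T$ exists by Lemmas 3.9 and 3.10.

*Step 1 (Product space).* Let $\mathbb X=\prod_jV_j^\ell$ and $\mathbb Y=W$, with norms $|x|^2=\sum_jb(x_j,x_j)$ and $|w|^2=b(w,w)$. Put
$$Sx:=\sum_jx_j,\qquad S^*u:=(T_ju)_{j=1}^Q,$$
so that $\langle S^*u,x\rangle=b(u,Sx)$. By (2.1) and Lemma 3.9,
$$\|Sx\|_{1,k}^2\le\tfrac53\Lambda_\ell|x|^2,\qquad k^2\|Sx\|_n^2\le\tfrac13|x|^2,\qquad|S^*u|^2\le\tfrac53\Lambda_\ell\|u\|_{1,k}^2, \tag{4.1}$$
where the third bound follows from the first by duality.

Define $\mathcal I:\mathbb X\times\mathbb Y\to V^h$ and $\mathcal R:V^h\to\mathbb X\times\mathbb Y$ by
$$\mathcal I(x,w):=Sx+w,\qquad\mathcal Ru:=(S^*u,\,-P_Wu).$$
Then $T=I-P_W+SS^*=I+\mathcal I\mathcal R$. By (3.2), (4.1) and Lemma 3.10, both $\|\mathcal I\|^2$ and $\|\mathcal R\|^2$ are at most
$$\tfrac53\Lambda_\ell+t^{-1}\le\tfrac83\Lambda_\ell/t .$$

*Step 2 (Saddle-point structure).* Put $\mathbb T:=I+\mathcal R\mathcal I$, so that $T\mathcal I=\mathcal I\mathbb T$. Since $P_Ww=w$ for $w\in W$,
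$$\mathbb T(x,w)=\bigl(x+S^*Sx+S^*w,\;-P_WSx\bigr).$$
This has the form in Lemma 2.4, with $\mathbb A=I+S^*S$ and $\mathbb C=S^*|_W$. Indeed, $b(P_WSx,w)=b(Sx,w)=\langle x,S^*w\rangle$, so $\mathbb C^*=P_WS$.

*Step 3 (Bounds on the blocks).* We have $\langle\mathbb Ax,x\rangle=|x|^2+b(Sx,Sx)$. By (4.1), the spectrum of $\mathbb A$ lies in $[\frac23,\frac83\Lambda_\ell]$. Also $|\mathbb Cw|^2\le\frac53\Lambda_\ell t^{-1}|w|^2$.

For a lower bound on $\mathbb C$, take $x=(w_j)$ from Lemma 2.5. Then $Sx=w$ and $|x|^2\le C_{\rm sd}|w|^2$, so
$$|w|^2=b(w,Sx)=\langle\mathbb Cw,x\rangle\le\sqrt{C_{\rm sd}}\;|\mathbb Cw|\,|w| .$$
Lemma 2.4 therefore applies with $M=3\Lambda_\ell/\sqrt t$ and $c_0=1/C_{\rm sd}$. For these values, $c_0/(288M^4)\ge\gamma^2$.

*Step 4 (The residual polynomial).* Take $\mathsf p(z)=(1-z)(1-\alpha z)^m$. Then
$$\mathsf p(T)=-(I-\alpha T)^m\mathcal I\mathcal R=-\mathcal I(I-\alpha\mathbb T)^m\mathcal R .$$
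Its norm is at most $\sqrt2\cdot\frac83(\Lambda_\ell/t)(1-\gamma^2)^{m/2}$. The minimising property of GMRES now gives (3.4). ∎

*Proof of Theorem 3.1.* Estimate (3.2) follows from Theorem 3.5 in case (a) and from Theorem 3.8 in case (b). Theorem 4.1 then gives (3.4). ∎

The next result shows that positivity on $W$ is needed by any field-of-values analysis, in any inner product.

**Proposition 4.2 (Converse).** Let $kH_\ell<\pi$ and let $b$ be nondegenerate on $V^h$ and on $V_0$. If $T$ has no eigenvalue in $(-\infty,0]$, then $b$ is positive definite on $W$, and
$$\dim V_0\ge n_-:=\#\{j:\sigma_j<0\}.$$

*Proof.* For $s\ge0$, the form
$$b((T+s)u,v)=b(T_0u,T_0v)+\sum_jb(T_ju,T_jv)+s\,b(u,v)$$
is symmetric and nondegenerate. Its negative index is therefore independent of $s$, and letting $s\to\infty$ shows that this index is $n_-$.

The local terms are nonnegative, by Friedrichs' inequality. Taking $s=0$, we conclude that $b|_{V_0}$ has negative index at least $n_-$. Since $V^h=V_0\oplus W$ is a $b$-orthogonal sum, the nondegenerate form $b|_W$ has negative index zero. ∎

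By Weyl's law and the min–max principle, $n_-\gtrsim(k/\sqrt\chi)^d$ for large $k$ and sufficiently fine meshes.

Some restriction on $H_\ell$ is unavoidable for $T$, since a local Helmholtz problem can be singular. The following variant has no such restriction.

**Theorem 4.3 (Arbitrary local subdomains).** Assume (3.2). Define $\widehat T_ju\in V_j^\ell$ by $(\widehat T_ju,v)_{1,k}=b(u,v)$ for all $v\in V_j^\ell$. Then $\widehat T:=P_W\sum_j\widehat T_j$ is self-adjoint on the Hilbert space $(W,b)$, and its spectrum lies in $[1/C_{\rm sd},\Lambda_\ell/t]$.

*Proof.* For $w,w'\in W$ we have $b(\widehat Tw,w')=\sum_j(\widehat T_jw,\widehat T_jw')_{1,k}$, which is symmetric. Put $X^2=b(\widehat Tw,w)$. By (2.1),
$$X^2=b\Bigl(w,\sum_j\widehat T_jw\Bigr)\le\sqrt{\Lambda_\ell}\,\|w\|_{1,k}X,$$
so $X^2\le(\Lambda_\ell/t)\,b(w,w)$. By Lemma 2.5,
$$b(w,w)=\sum_j(\widehat T_jw,w_j)_{1,k}\le X\sqrt{C_{\rm sd}\,b(w,w)} .\qquad∎$$

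One coarse solve gives the component $T_0u_h$ of the discrete solution $u_h$. Conjugate gradients then computes the remaining component $P_Wu_h$ from a system with condition number at most $\Lambda_\ell C_{\rm sd}/t$.

## 5. Examples and size of the coarse space

### 5.1 Covers with plateaus

**Example 5.1 (A Lipschitz partition of unity).** Let $8h\le H\le1$. Let $\vartheta(s)$ equal $1$ for $|s|\le3H/4$, equal $0$ for $|s|\ge5H/4$, and be linear in between. For $z\in H\mathbb Z^d$, put
$$\mathcal Q_z=\{x:|x-z|_\infty<5H/4\},\qquad\Omega_z^c=\Omega\cap\mathcal Q_z,\qquad\xi_z(x)=2^{-d}\prod_{\nu=1}^d\vartheta(x_\nu-z_\nu).$$
Assume that the mesh resolves these subdomains, and use the nodal values of $\xi_z$ as weights. Then $\sum_z\xi_z=1$ and $\Lambda_c\le3^d$.

Each point lies within $H/2$ of some $z$ in the maximum norm. So (P) holds with $\omega=2^{-d}$ and $\delta_c=H/8$. Extension by zero to $\mathcal Q_z$ verifies the inequality in Assumption 2.6, with $C_F$ depending only on $d$.

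**Example 5.2 (Multiplicity weights).** Let $\Omega=(0,1)^d$ and $r=1$. Use a Cartesian grid of spacing $\hbar$, cut into simplices without new vertices, and let $H\ge4\hbar$ be a multiple of $\hbar$. For $z\in H\mathbb Z^d$ put
$$\Omega_z^c=\Omega\cap\prod_{\nu=1}^d(z_\nu-H-\hbar,\;z_\nu+H),$$
discarding subdomains without free nodes. Every free node lies in exactly $2^d$ subdomains. The multiplicity weights therefore satisfy (P), with $\omega=2^{-d}$ and $\delta_c=H/2-\hbar$. Thus Theorem 3.1(b) also applies to the unmodified method of [1].

### 5.2 Dimension of the coarse space

Let $n_\Sigma$ be the number of free nodes on elements of $\Omega_i^c$ that are not flat at any level, summed over $i$.

**Proposition 5.3.** The following bounds hold, with $C$ depending only on $d$, $r$ and the shape regularity.

(i) For any weights and any $\tau<1$, we have $\dim V_0\le C\Lambda_c(1-\tau)^{-d/2}k^d+n_\Sigma$.

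(ii) In Example 5.1, if $H\ge L_k$ and $\omega^2\tau<1$, then $\dim V_0\le C(1-\omega^2\tau)^{-d}k^d$.

*Proof.* Let $E_i=\operatorname{span}\{p_m^i:\lambda_m^i<\tau\}$. Then $b_i(p,p)\le\tau c_i(p,p)$ for $p\in E_i$. All norms below are over $\Omega_i^c$.

(i) Consider those $p\in E_i$ that vanish at the nodes counted by $n_\Sigma$. They lie in $H_0^1(\Omega_i^c)$ and satisfy $c_i(p,p)\le\|p\|_{1,k}^2$. Hence $\|\nabla p\|^2\le2k^2(1-\tau)^{-1}\|p\|^2$.

By the Li–Yau inequality [22], the $j$th Dirichlet eigenvalue of $-\Delta$ on a bounded open set $O$ is at least $c_d(j/|O|)^{2/d}$. So this subspace has dimension at most $C|\Omega_i^c|(1-\tau)^{-d/2}k^d$. Add its codimension and sum over $i$.

(ii) For $p\in E_i$, write $X=\|p\|_{1,k}$ and $Y=k\|p\|_n\le X$. Lemma 2.3 and $H\ge L_k$ give $c_i(p,p)^{1/2}\le\omega(X+CY)$. Thus
$$X^2-2Y^2\le\omega^2\tau(X+CY)^2 ,$$
and so $(1-\omega^2\tau)X\le CY$. In particular, $\|\nabla p\|\le\varkappa\|p\|$ with $\varkappa=Ck/(1-\omega^2\tau)$.

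Extend $p$ by zero to the cube $\mathcal Q_z$, and cut that cube into at most $C(H\varkappa)^d$ subcubes of side at most $1/\varkappa$. If $p$ has mean zero on each subcube, Poincaré's inequality gives $\|p\|\le\pi^{-1}\|p\|$, so $p=0$. Hence $\dim E_i\le C(H\varkappa)^d$. There are at most $CH^{-d}$ subdomains. ∎

In configurations (F) and (M) on quasiuniform meshes, $n_\Sigma=O(h^{1-d})$. For $\tau<1$, the coarse space is then a vanishing fraction of $V^h$ as $h\to0$.

In Example 5.1, suppose that $\chi$ is bounded, $C_{\rm stab}$ grows at most polynomially in $k$, and the mesh is fine enough for Lemma 2.2. Then any fixed $\tau\in(0,4^d)$ and coarse subdomains of size $H\sim k^{-1}\log k$ give both a bounded iteration count and $\dim V_0\lesssim k^d$. This matches the order of the lower bound in Proposition 4.2.

## 6. Conclusion

For $H_k$-GenEO, the tolerance need not grow with $k$ or $C_{\rm stab}$, and any positive constant suffices. In the original method, the dependence on the problem is confined to the mesh threshold. With plateau weights it enters through a logarithm in the overlap, and the coarse dimension can have optimal order.

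Some questions remain open. We have no explicit value for $h_\star$, and we do not treat smooth weights without plateaus. The experiments in [1] use additive Helmholtz solves on large subdomains. Our coercivity estimate concerns the coarse space used there, but for such subdomains we prove convergence only for the deflated variant. Finally, the constants have not been optimised, and the analysis assumes exact arithmetic, so it does not address the conditioning of the coarse basis.
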